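\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\def\ZZ{\mathbb Z}\def\NN{\mathbb N}\def\RR{\mathbb R}
\def\Kscr{\mathcal K}\def\Lscr{\mathcal L}\def\Oscr{\mathcal O}
\def\Rscr{\mathcal R}\def\Escr{\mathcal E}\def\Pscr{\mathcal P}
\def\Mscr{\mathcal M}\def\Tscr{\mathcal T}
\DeclareMathOperator{\Frac}{Frac}\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\GL}{GL}
\title[Noncommutative symmetric powers and Weyl group quotients]{Noncommutative symmetric powers and Weyl group quotients are birational to products of planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
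Presotto and Van den Bergh proved that a Sklyanin quadric has the function field of a Sklyanin plane. We extend this to all even dimensions: the $n$-th symmetric power of a Sklyanin quadric or plane has the function field of a product of $n$ planes. More generally, the invariants of a finite group of lattice automorphisms in a skew field of elliptic difference operators form such a function field if and only if the group is a Weyl group acting on its root lattice. The characteristic and the order of the translation are arbitrary.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $k$ be an algebraically closed field of any characteristic. A three-dimensional \emph{Sklyanin algebra} is the Artin-Schelter regular algebra $A$ attached in \cite{ATV1} to an elliptic curve $Y$, a translation $\sigma$, and a line bundle $\Lscr$ of degree three (the quadratic case) or two (the cubic case). Put $\tau=\sigma^3$ in the first case and $\tau=\sigma^4$ in the second. One requires $\tau\ne\mathrm{id}$. We fix an origin on $Y$ and regard translations as points. The non-commutative scheme $\Proj A$ is a non-commutative plane or quadric, and its \emph{function field} is the degree zero part $\Frac_0(A)$ of the graded ring of fractions.

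Presotto and Van den Bergh showed that a plane and a quadric with the same $(Y,\tau)$ have the same function field \cite[Theorem 1.1 and Lemma 5.1]{PV}, as announced in \cite{StV}. We denote this division algebra by $D$. Their result was extended to other quadrics in \cite{Pr,RSS} and is part of the birational geometry of surfaces developed in \cite{Ra2}.

Here we pass to higher dimension. The function field of the product $(\Proj A)^n$ is by definition $D^{[n]}=\Frac(D^{\otimes n})$. For $G\subset S_n$, the function field of $(\Proj A)^n/G$ is its ring of $G$-invariants.

\begin{theorem}\label{main1}
Let $A$ be a cubic or quadratic Sklyanin algebra and let $A'$ be a quadratic one with the same $(Y,\tau)$. For every $n\ge1$ the symmetric power $(\Proj A)^n/S_n$ and the product $(\Proj A')^n$ have the same function field. The same holds with a subgroup $G\subset S_n$ in place of $S_n$ if and only if $G$ is generated by transpositions.
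\end{theorem}

For $n=1$ this is the theorem of \cite{PV}. The commutative counterpart of the first assertion is Mattuck's theorem that symmetric powers of rational varieties are rational \cite{Ma}.

Theorem \ref{main1} is one case of a statement about root systems. For a lattice $\Lambda$ let $Y_\Lambda=\Lambda\otimes Y$, and let $\beta\in\Lambda$ act on this abelian variety as translation by $\beta\tau=\beta\otimes\tau$. Put
\[
F(\Lambda)=\Frac\Bigl(\bigoplus_{\beta\in\Lambda}k(Y_\Lambda)t^\beta\Bigr),\qquad t^\beta f(z)=f(z+\beta\tau)t^\beta .
\]
The group $\GL(\Lambda)$ acts on $F(\Lambda)$, and $D\cong F(\ZZ)^{\pm1}$ (Lemma \ref{sklyanin}).

\begin{theorem}\label{main2}
Let $\tau\neq0$, let $\Lambda$ have rank $n$ and let $G\subset\GL(\Lambda)$ be finite. Then $F(\Lambda)^G\cong D^{[n]}$ as $k$-algebras if and only if $\Lambda$ is the root lattice and $G$ is the Weyl group of a reduced root system.
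\end{theorem}

Theorem \ref{main1} follows by taking the group $\{\pm1\}^n\rtimes G$ acting on $\ZZ^n$. If it is generated by reflections then $G$ is generated by transpositions. In that case it is a product of Weyl groups of type $B$, with root lattice $\ZZ^n$.

The main case of Theorem \ref{main2} is the simply laced one. There we construct a formal difference operator $\Psi$ which conjugates the invariants of $\{\pm1\}^n$ into those of the Weyl group. It is glued together from rank one Fourier transforms, one for each simple root. A conjugate by $\Psi$ is a priori an infinite series, but symmetry under all simple reflections forces it to terminate. We do this for generic $\tau$ in \S\S\ref{secpsi}--\ref{seconto}. In \S\ref{secfields} we specialize $\tau$ and treat the remaining types. The necessity is proved in \S\ref{secconverse} using valuations.

\begin{remark}
Theorem \ref{main2} answers an elliptic version of the non-commutative Noether problem of \cite{AD}. For Weyl skew fields and reflection groups see \cite{EFOS}, and for quantum planes and the groups $G(m,p,n)$ see \cite{FH,Ha}. The closest work in the elliptic setting is \cite{Ra3}, where Rains constructs deformations of symmetric powers of rational surfaces from Weyl group invariant difference operators. He points out that the integral transforms of \cite{SW} appear to relate such algebras in types $A$ and $C$. Lemma \ref{typeB} proves a birational statement of this kind, using the kernel of \cite{SW}.
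\end{remark}

\begin{remark}
The rank one material in \S\ref{secone} is known, and we include proofs to fix normalizations. The construction of $\Psi$ was suggested by the geometry of principal bundles on $Y$ \cite{FM,FMP}. The operators \eqref{H} are modelled on the monopole operators of \cite{BFN}, and $\Psi$ plays the part of a Whittaker function for them, as in \cite{Et}. Determining a series by one functional equation for each simple root is an idea familiar from \cite{CG}. None of the results of these papers is needed below.
\end{remark}

\section{Reminder on theta functions and difference operators}
We use theta functions algebraically, as in \cite[\S2]{Ra3}. Let $k_0\supset k$ be a field and $\tau\in Y(k_0)$. A \emph{linear form} is an integral combination of the coordinates on $Y^N$ and the symbol $\tau$. A \emph{class} is an integral combination of squares of linear forms. By the theorem of the cube each class $q$ defines a line bundle $\Lscr_q$ on $Y^{N+1}$, trivialized at the origin, with $\Lscr_{\ell^2}=\ell^*\Oscr_Y([0])$. Thanks to the trivializations, $q\mapsto\Lscr_q$ is canonically compatible with sums and linear substitutions. The canonical section $\theta(\ell)$ of $\Lscr_{\ell^2}$ satisfies $\theta(-\ell)=-\theta(\ell)$.

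Restrict these bundles to $Y^N_{k_0}\times\{\tau\}$. Their rational sections form a domain graded by the classes. Let $\Kscr$ be its field of fractions, with indeterminates $\gamma(\ell)$, $\ell\notin\ZZ\tau$, adjoined subject only to
\[
\gamma(\ell+\tau)=\theta(\ell)\gamma(\ell).
\]
If some coordinates $z$ are singled out, then a \emph{constant} is an element of $\Kscr$ built from the other coordinates. An element has \emph{class $q$ in $z$} if it is a rational section of $\Lscr_q$ over the field of constants, and it is \emph{regular} if it has no poles in $z$. Only the terms of $q$ involving $z$ matter here.

Invertible linear substitutions fixing $\tau$ act on $\Kscr$. A \emph{shift} is a substitution $T$ which adds multiples of $\tau$ to the coordinates. A \emph{monomial} is an expression $fT$ with $f\in\Kscr^*$, and an \emph{operator} is a finite sum of monomials. With $Tf=T(f)T$ the operators form an Ore domain, on which substitutions act by conjugation.

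By a \emph{crossed product} $K*\Lambda$ we mean a ring $\bigoplus_\beta Ku_\beta$, where $K\subset\Kscr$ is a field and the $u_\beta$ are monomials whose shifts run through a lattice $\Lambda$. Let $F=\Frac(K*\Lambda)$, and let a finite group $W$ of substitutions act on $K*\Lambda$, faithfully on $K$. Galois descent gives $K*\Lambda=K\otimes_{K^W}(K*\Lambda)^W$ and $F=K\otimes_{K^W}F^W$, and $F^W$ is the ring of fractions of $(K*\Lambda)^W$.

\begin{lemma}\label{tsen}
Let $F=k(Y)(u;\tau)$. Let $s$ be an automorphism of order two acting on $Y$ by $z\mapsto b-z$, with $s(u)\in k(Y)u^{-1}$. Then $(F,s)\cong(F(\ZZ),-1)$.
\end{lemma}
\begin{proof}
Translating, we may take $b=0$. Let $t$ be conjugation by $u$. The function $c=s(u)u$ is fixed by the involution $st$, and replacing $u$ by $uf$ multiplies $c$ by $f\cdot st(f)$. By Tsen's theorem we can achieve $c=1$.
\end{proof}

\begin{lemma}\label{generation}
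Let $K*\Lambda$, $F$, $W$ be as above. Let $X$ be a monomial normalizing $K*\Lambda$. Assume that the monomials $w(X)X^{-1}$ lie in $K*\Lambda$, have distinct shifts, and together with $K$ generate $F$. Put $X[f]=\sum_ww(fX)$. Then the quotients $X[f]X[f']^{-1}$, $f,f'\in K^*$, generate the division ring $F^W$.
\end{lemma}
\begin{proof}
They generate a division ring $E\subset F^W$ containing $K^W$. Put $H=X[1]$ and $E'=H^{-1}EH\subset F^W$. The right $E'$-space $KEH$ has dimension $|W|$. It contains every $KX[f]$, hence $Kw(X)=w(X)KE'\cap Kw(X)$ by independence of characters, and so it contains $w(X)KE'$. The latter has dimension at least $|W|$. Thus $KEH=w(X)KE'$ for all $w$. So the finite-dimensional right $E$-space $KE$ is stable under left multiplication by $K$ and by all $w(X)X^{-1}$, and therefore by $F$. We get $F=KE$ and $E=F^W$.
\end{proof}

\section{The rank one case}\label{secone}
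The following description of $D$ goes back to Van den Bergh; see \cite{Ar,StV}. For the realization by difference operators see \cite{Ra1}.

\begin{lemma}\label{sklyanin}
One has $D\cong F(\ZZ)^{\pm1}$.
\end{lemma}
\begin{proof}
By \cite{PV} we may take $A$ cubic, and we may take $\Lscr=\Oscr_Y(2[0])$. Put $\epsilon=2\sigma$, so that $\tau=2\epsilon$. We use theta functions of $z$ over $k$, with $\epsilon$ in the role of $\tau$ and with the line $\Lscr_{\epsilon^2}$ trivialized. Let $T(z)=z+\epsilon$ and $s(z)=-z$.

The $\ZZ$-algebra of $A$ is generated by the spaces $V_i$ of regular sections of class $2z^2+2i\epsilon z$, and its relations are the kernels of multiplication on $V_i\otimes V_{i+1}\otimes V_{i+2}$. Identify $V_{i+2}$ with $V_i$ through $T$. Send $P\in V_0$, which is even, to itself. Send $Q\in V_1$ to $\theta(2z)^{-1}(Q(z)T-Q(-z)T^{-1})$. A relation is sent to an $s$-invariant operator whose top coefficient, and hence whose bottom coefficient, is zero. For a relation in $V_0\otimes V_1\otimes V_0$ nothing is left. For a relation $\sum Q\otimes P\otimes Q'$ what is left is $(f(-z)-f(z))/\theta(2z)$, where
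\[
f(z)=\sum Q(z)P(z+\epsilon)Q'(-z-\epsilon)/\theta(2z+2\epsilon).
\]
The relation makes the numerator vanish on the subscheme $2z+2\epsilon=0$. So $f$ is regular of class $2z^2$, and hence even. Thus all relations are respected.

The space $A_2=V_0\otimes V_1$ is sent to operators $X[f]$, where $X=P_0Q_0\theta(2z)^{-1}T$ and $fP_0Q_0\in V_0V_1$. The coefficient of $X$ has class $2\epsilon z$, so $X$ normalizes $k(Y)[u^{\pm1}]$ with $u=Xs(X)^{-1}$. These $f$ include a generator of $k(Y)^s$ and span $k(Y)$ over $k(Y)^s$. By Lemmas \ref{generation} and \ref{tsen}, the quotients of the $X[f]$ generate a copy of $F(\ZZ)^{\pm1}$. This is not commutative, so the central element $g\in A_4$ defining $Y$ has non-zero image. A homogeneous element outside $gA$ has non-zero top coefficient. Hence our map is injective in each degree, and the lemma follows.
\end{proof}

\emph{From here to the end of \S\ref{seconto}, $k_0=k(Y)$ and $\tau$ is the generic point of $Y$.}

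Let $z,a,b$ be among the coordinates. Let $t$ be the shift $z\mapsto z+\tau$, and put
\[
s(z)=a-z,\quad s'(z)=b-z,\quad v=a-2z,\quad v'=b-2z.
\]
If a shift $T$ raises $v$ by $d\tau$ then $s(T)=t^dT$, and similarly for $s'$ and $v'$. The formal \emph{Fourier transform} (compare \cite{Ra1}, \cite[\S8]{Ra3}) is $\Phi=\sum_{r\ge0}\phi_rt^r$, where
\[
\phi_r=\frac{\gamma(r\tau-v')\,\gamma(v-r\tau)\,\gamma(a-b+r\tau)}{\theta(-\tau)\cdots\theta(-r\tau)\,\gamma(a-b)\,\gamma(2r\tau-v')\,\gamma(v'-2r\tau)}.
\]
It depends only on $v$ and $v'$, and $\phi_0=\gamma(v)/\gamma(v')$.

\begin{lemma}\label{fourier}
Let $T$ be a shift. Classes are taken in $z$.
\begin{enumerate}
\item If $T$ raises $v$ by $\tau$ and fixes $v'$, and $P$ is regular of class $2z^2-2bz$, then $\Phi PT\Phi^{-1}=X+s(X)$ with $X=P\theta(v)^{-1}T$.
\item If $T$ fixes $v$ and raises $v'$ by $\tau$, and $Q$ is regular of class $2z^2-2az$, then $\Phi(X+s'(X))\Phi^{-1}=QT$ with $X=Q\theta(v')^{-1}T$.
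\item Let $T$ raise $v$ by $d\tau$, $d\geq0$, and $v'$ by $\tau$. Let $\Theta$ be regular of class $(2+2d)z^2-2(a+db+d\tau)z$ and put $X=\Theta\theta(v')^{-1}T$. Then $\Phi(X+s'(X))\Phi^{-1}$ is an $s$-invariant operator.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\langle p,q\rangle_c=\theta(p-q)\theta(p+q-c)$. This spans the exterior square of the two-dimensional space of regular sections of class $2z^2-2cz$. So any such section $P$ is invariant under $z\mapsto c-z$ and satisfies
\begin{equation}\label{lagrange}
P(p)=\frac{\langle p,q'\rangle_c}{\langle q,q'\rangle_c}P(q)+\frac{\langle p,q\rangle_c}{\langle q',q\rangle_c}P(q').
\end{equation}
Multiply the identities in (1) and (2) on the right by $\Phi$ and compare coefficients of $t^rT$. Put $y=z+r\tau$, $y'=b+\tau-y$ and $\phi_{-1}=0$. In case (1) we have
\[
\frac{T(\phi_r)}{\theta(v)\phi_r}=\frac{\langle y,a-z\rangle_b}{\langle z,a-z\rangle_b},\qquad
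-\frac{tT(\phi_{r-1})}{\theta(v)\phi_r}=\frac{\langle y,z\rangle_b}{\langle a-z,z\rangle_b},
\]
and in case (2) we have
\[
\frac{\phi_r}{\theta(v'-2r\tau)T(\phi_r)}=\frac{\langle z,y'\rangle_a}{\langle y,y'\rangle_a},\qquad
-\frac{\phi_{r-1}}{\theta(v'-2(r-1)\tau)T(\phi_r)}=\frac{\langle z,y\rangle_a}{\langle y',y\rangle_a}.
\]
So both identities are instances of \eqref{lagrange}.

If $\Mscr,\Mscr'$ are non-isomorphic line bundles of degree two, the map $S^dH^0(\Mscr)\otimes H^0(\Mscr')\to H^0(\Mscr^d\otimes\Mscr')$ is injective, hence bijective. So in (3), $X+s'(X)$ is a combination with constant coefficients of products of $d$ monomials $PT_1$ as in (1) and one operator as in (2). Here $T_1$ is the shift $a\mapsto a+\tau$.
\end{proof}

We record some classes, with respect to all coordinates. The coefficient of $t^r$ in $\Phi\phi_0^{-1}$ is
\begin{equation}\label{class1}
\prod_{j=0}^{r-1}\frac{\theta(v-(r+j+1)\tau)\theta(a-b+j\tau)}{\theta((r+j)\tau-v')\theta(-(j+1)\tau)},
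\text{ of class }2r(v-r\tau)(a-b-\tau).
\end{equation}
The coefficient of $t$ in $\phi_0^{-1}\Phi$, and that of $s'(X)X^{-1}$ in Lemma \ref{fourier}(2), both have class
\begin{equation}\label{class2}
2(v'-\tau)(b-a-\tau).
\end{equation}
If $z$ has coefficient $1$ in $\ell$, then conjugation by $\gamma(\ell)\gamma(s\ell)$ multiplies $t^r$ by
\begin{equation}\label{class3}
\prod_{j=0}^{r-1}\frac{\theta(s\ell-(j+1)\tau)}{\theta(\ell+j\tau)},\text{ of class }r(v-r\tau)(\ell+s\ell-\tau).
\end{equation}
The same holds for $s'$ and $v'$.

\section{Construction of the series $\Psi$}\label{secpsi}
Fix an irreducible simply laced root system of rank $n\ge2$, with root lattice $\Lambda$, Weyl group $W$ and simple roots $\alpha_i$, $i\in I$, where $(\alpha_i,\alpha_i)=2$. We write $i\sim j$ for adjacent vertices and order $\Lambda$ by the cone $\Lambda_+=\sum\NN\alpha_i$. Our coordinates are the $z_i$, where $z=\sum z_i\alpha_i$, together with \emph{parameters} $b_i$ and $m_{ij}=m_{ji}$ for $i\sim j$.

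Apply \S\ref{secone} to $(z_i,a_i,b_i)$, with $a_i=\sum_{j\sim i}z_j$. This gives $t_i,s_i,s_i',v_i,v_i',\Phi_i$. Here $v_i=-(\alpha_i,z)$, and the $s_i$ are the simple reflections of $W$. For $J\subset I$ let $W'_J\cong\{\pm1\}^J$ be generated by the $s_i'$, $i\in J$, and let $W'=W'_I$. Let $S_J$ be the shift which raises $b_i$ by $\tau$ and lowers $m_{ij}$ by $\tau$ for $i,j\in J$. For $i\sim j$ put
\[
\ell_{ij}=m_{ij}+z_i+z_j,\qquad \mu_{ij}=m_{ij}+b_i,\qquad G_{ij}=\gamma(\ell_{ij})\gamma(s_i'\ell_{ij}),
\]
so that $s'_i\ell_{ij}=\ell_{ij}+v_i'=\mu_{ij}+z_j-z_i$. Finally put
\[
G_i=\prod_{j\sim i}G_{ij},\qquad\Gamma_i=\Phi_iG_i^{-1}.
\]

Let $J\subset I$ and let $d_i\ge0$ for $i\in J$. Let $T$ be a shift which raises $v_i$ by $d_i\tau$, raises $v_i'$ by $\tau$ and lowers $\ell_{ij}$ by $\tau$, for $i,j\in J$. Let $\Theta$ be regular in $(z_i)_{i\in J}$ of class
\begin{equation}\label{Theta}
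(z,z)+2\sum_{i\in J}d_i\bigl(z_i^2-(b_i+\tau)z_i\bigr).
\end{equation}
Let $C_J$ be the product of the $G_{ij}$ with $i\in J$, $j\notin J$, and define
\begin{equation}\label{H}
H(J,T,\Theta)=C_J\sum_{w\in W'_J}w\Bigl(\frac{\Theta\prod_{\text{edges }ij\text{ of }J}\theta(\ell_{ij}-\tau)}{\prod_{i\in J}\theta(v_i')}\,T\Bigr)C_J^{-1}.
\end{equation}

\begin{lemma}\label{hamiltonian}
For $i\in J$, $\Gamma_iH(J,T,\Theta)\Gamma_i^{-1}$ is an $s_i$-invariant operator.
\end{lemma}
\begin{proof}
Up to a factor not involving $z_i$, we have $\Gamma_iC_J=\Phi_i\prod_{j\in J,\,j\sim i}G_{ij}^{-1}$. Take the term of the sum with $w=\prod_{j\in J'}s'_j$, where $i\notin J'$, and conjugate it by these $G_{ij}^{-1}$. Its shift is $T\prod_{j\in J'}t_j$.

For a neighbour $j\in J\setminus J'$ of $i$, this shift lowers $\ell_{ij}$ and fixes $s_i'\ell_{ij}$. So the conjugation cancels $\theta(\ell_{ij}-\tau)$. For a neighbour $j\in J'$ it fixes $\ell_{ij}$ and raises $s'_i\ell_{ij}$. The edge then contributes $\theta(s_j'\ell_{ij}-\tau)\theta(s_i'\ell_{ij})$, whose class in $z_i$ is $2z_i^2-2(b_i+\tau-v_j')z_i$, while $s_j'$ adds $-2v'_jz_i$ to the class of $\Theta$. Thus we obtain a monomial $X$ as in Lemma \ref{fourier}(3), with $d=d_i+\#\{j\in J':j\sim i\}$. The term for $s_i'w$ gives $s_i'(X)$.
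\end{proof}

Next we define the constant term of $\Psi$. The \emph{centre} of the Dynkin diagram is its branch vertex if there is one. Otherwise it is the midpoint of the diagram, which is a vertex or the midpoint of an edge. A \emph{leg} is a path which starts at an end vertex and does not contain the centre. When discussing a leg we label its vertices $1,\dots,p$ and call the next vertex $p+1$. We put $z_0=0$ and $x_c=z_c-z_{c-1}$ for $1\le c\le p+1$. For $c\le p$, $s_c$ acts on these forms by exchanging $x_c$ and $x_{c+1}$. For each leg put
\[
\Xi_{p,p+1}=\prod_{c\le p}\gamma(\mu_{p,p+1}+x_c),\qquad
\Xi_{p+1,p}=\prod_{c\le p+1}\gamma(\mu_{p+1,p}-x_c)^{-1},
\]
omitting the second formula if the centre is the midpoint of the edge from $p$ to $p+1$. This defines $\Xi_{ij}$ exactly once for each ordered pair $i\sim j$. Let $\Xi$ be the product of all of them, and put
\[
\psi_0=\frac{\Xi\prod_{\alpha>0}\gamma(-(\alpha,z))}{\prod_i\gamma(v_i')\prod_{\text{edges }ij}\gamma(\ell_{ij})}.
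\]
Let $\chi_i$ be $\psi_0$ divided by the constant term of $\Gamma_i$. Up to factors not involving $z_i$,
\begin{equation}\label{chi}
\chi_i=\Xi\prod_{j\sim i}\gamma(\mu_{ij}+z_j-z_i)\prod_{\alpha>0,\ \alpha\ne\alpha_i}\gamma(-(\alpha,z)).
\end{equation}
The factor indexed by $j$ either extends $\Xi_{ij}$ to $c=p+1$ or cancels its last factor. Hence $\chi_i$ is $s_i$-invariant.

We call a series $\sum f_\beta t^\beta$ with support bounded below \emph{$s_i$-symmetric} if $f_{s_i\beta}=s_i(f_\beta)$ for all $\beta$. Such series form a ring. If one of them lies in $\Kscr[[t]]=\Kscr[[t_1,\dots,t_n]]$ and has non-zero constant term, then its inverse is $s_i$-symmetric too. A series which is $s_i$-symmetric for all $i$ is \emph{finite}, since the longest element of $W$ bounds its support from above.

\begin{lemma}\label{ranktwo}
For $i\ne j$ there is an invertible $\Psi_{ij}\in\Kscr[[t_i,t_j]]$ such that $\Psi_{ij}\Gamma_i^{-1}$ is $s_i$-symmetric and $\Psi_{ij}\Gamma_j^{-1}$ is $s_j$-symmetric.
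\end{lemma}
\begin{proof}
If $i\not\sim j$, take $\Gamma_i\Gamma_j=\Gamma_j\Gamma_i$. Otherwise put $J=\{i,j\}$. For $e=0,1$ let $\Theta_e=\prod\theta(x-e\tau)$, where $x$ runs through $z_i,s_iz_i,s_js_iz_i$, and let $H_e=H(J,S_J,\Theta_e)$. The series $E=H_1H_0^{-1}\in\Kscr[[t_i,t_j]]$ has constant term $f=\Theta_1/\Theta_0$, which is invariant under $s_i$ and $s_j$. As a function of $z_i,z_j$ it has ample polar divisor, so $t^\beta(f)\ne f$ for $0\neq\beta\in\ZZ\alpha_i+\ZZ\alpha_j$. Hence $\Psi_{ij}E=f\Psi_{ij}$ has a unique solution with constant term $\psi_0$.

Put $U=\Psi_{ij}\Gamma_i^{-1}$ and $E'=\Gamma_iE\Gamma_i^{-1}$, so that $UE'=fU$. By Lemma \ref{hamiltonian}, $E'$ is $s_i$-symmetric. Write $U_r,E'_r$ for the parts of degree $r$ in $t_j$. Symmetry forces $E'_0=f$, so $U_0=\chi_i$. The equation $U_rf-fU_r=-\sum_{e<r}U_eE'_{r-e}$ is solved by dividing coefficients by $t^\beta(f)-f$. By induction every $U_r$ is $s_i$-symmetric. The argument for $j$ is the same.
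\end{proof}

\begin{lemma}\label{glue}
There is a unique $\Psi\in\Kscr[[t]]$ with constant term $\psi_0$ such that $\Psi\Gamma_i^{-1}$ is $s_i$-symmetric for every $i$.
\end{lemma}
\begin{proof}
Let $\Sigma\subset\Lambda_+$ be finite and closed under passing to smaller elements. Say that $\sum f_\beta t^\beta\in\Kscr[[t]]$ is $s_i$-symmetric \emph{on $\Sigma$} if it agrees on $\Sigma$ with an $s_i$-symmetric element of $\Kscr[[t]]$. Equivalently, $f_\beta=s_i(f_{s_i\beta})$ for all $\beta\in\Sigma$ with $(\beta,\alpha_i)\ge0$. This property is preserved under multiplication by $s_i$-symmetric elements of $\Kscr[[t]]$.

The required conditions hold on $\{0\}$. Suppose they hold on $\Sigma\ni0$, and let $\beta$ be minimal in $\Lambda_+\setminus\Sigma$. Choose $i$ with $(\beta,\alpha_i)>0$. Exactly one value of the coefficient of $t^\beta$ in $\Psi$ makes the $i$-th condition hold on $\Sigma\cup\{\beta\}$. We must check the $j$-th condition, for $j\neq i$ with $(\beta,\alpha_j)\ge0$.

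The series $\Psi\Psi_{ij}^{-1}=\sum f_\delta t^\delta$ is $s_i$-symmetric on $\Sigma\cup\{\beta\}$ and $s_j$-symmetric on $\Sigma$. Moreover $\beta$ is the highest element of its $\langle s_i,s_j\rangle$-orbit. So $f_{s\delta}=s(f_\delta)$ for $\delta$ in this orbit and $s\in\{s_i,s_j\}$, except perhaps when $s=s_j$ and $\delta\in\{\beta,s_j\beta\}$. Write $s_j$ as $s_is_js_i$ or $s_is_js_is_js_i$, and apply this word to $\beta$ letter by letter. Each $s_j$ is applied to an element whose $\alpha_i$-coordinate is smaller than that of $\beta$, so the exception never occurs. Hence $f_{s_j\beta}=s_j(f_\beta)$. Multiplying by $\Psi_{ij}\Gamma_j^{-1}$ gives the $j$-th condition on $\Sigma\cup\{\beta\}$.
\end{proof}

\section{Analysis of $\Psi$}
We now find the crossed products which $\Psi$ relates. Let $k_1\subset\Kscr$ be the field generated by the rational sections of the $\Lscr_q$ on the space of parameters. Let $K=k_1(Y^n)$ be the field of rational functions in $z$ over $k_1$. With $h$ the Coxeter number, put
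\[
\xi=\begin{cases}-2b_o-h\tau&\text{if the centre is a vertex $o$,}\\ 2m_o-(h+1)\tau&\text{if the centre lies on an edge $o$.}\end{cases}
\]
In both cases $\xi/2$ is a linear form. Let $\Rscr=K*\Lambda$ consist of the operators $\sum f_\beta t^\beta$ with $f_\beta$ a rational section over $k_1$ of class $-\xi\cdot(\beta,z)$. It is stable under $W$. Let $F$ be its ring of fractions and $\hat\Rscr$ the corresponding ring of series with support bounded below.

\begin{lemma}\label{classes}
The series $\hat\Gamma_i=\chi_i\Gamma_i\psi_0^{-1}$ and $\hat\Psi=\Psi\psi_0^{-1}$ lie in $\hat\Rscr$.
\end{lemma}
\begin{proof}
All these series have constant term $1$, and $\hat\Psi$ is determined recursively by the $s_i$-symmetry of $\hat\Psi\hat\Gamma_i^{-1}$. So it suffices to treat $\hat\Gamma_i$, which is the conjugate of $\Phi_i\phi_0^{-1}$ by $\chi_i$. The factors of \eqref{chi} involving $z_i$ come in pairs $(\gamma(\ell)\gamma(s_i\ell))^{\pm1}$. By \eqref{class1} and \eqref{class3}, the coefficient of $t_i^r$ has class $r(v_i-r\tau)\xi_i$, where
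\[
\xi_i=2(a_i-b_i-\tau)+\sum_{\text{pairs}}\pm(\ell+s_i\ell-\tau).
\]
We must show $\xi_i=\xi$.

The roots give $h-2$ pairs, which contribute $-N_i-(h-2)\tau$. Here $N_i=\sum_jn_{ij}z_j$ is the sum of $(\alpha,z)$ over the $\alpha>0$ with $(\alpha,\alpha_i)=\pm1$. Consider the trilinear form $B=\sum_{\alpha>0}(\alpha,-)^{\otimes3}$. The form $B_j=B-(\alpha_j,-)^{\otimes3}$ is $s_j$-invariant, and $n_{ij}=B_i(\alpha_i,\alpha_i,\alpha_j)$. Applying $s_j$ in $B_j(\alpha_i,\alpha_i,\alpha_j)$ gives $n_{ij}=0$ unless $i\sim j$, and $n_{ij}+n_{ji}=6$ if $i\sim j$. For distinct neighbours $j,l$ of $i$, applying $s_j$ gives $B(\alpha_i,\alpha_j,\alpha_l)=0$, and then applying $s_i$ gives $n_{ij}+n_{il}=4$.

It follows that $n_{oj}=2$ at a central vertex and that $n_{ij}=3$ on a central edge; in type $A$ use the symmetry of the diagram. So $N_o=2a_o$ and $\xi_o=\xi$ at a central vertex. Moving outwards, for the vertex $p$ of a leg at distance $\delta\in\frac12\ZZ$ from the centre we get
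\[
N_p=2a_p+2\delta(z_{p+1}-z_{p-1}).
\]
The other pairs for $p$ come from the edges between $p$ and the centre. A non-central edge from $c$ to $c+1$ contributes $2(b_c-b_{c+1})+2(z_{p+1}-z_{p-1})$. A central edge starting at $c$ contributes $2(m_o+b_c)+z_{p+1}-z_{p-1}-\tau$. Adding up gives $\xi_p=\xi$.
\end{proof}

Put $\Rscr'=\psi_0^{-1}\Rscr\psi_0$ and $F'=\Frac\Rscr'$. We have $\psi_0^{-1}\hat\Gamma_i\psi_0=G_i\phi_0^{-1}\Phi_iG_i^{-1}$. So by \eqref{class2} and \eqref{class3}, $\Rscr'$ is generated over $K$ by monomials $u_i^{\pm1}$, where $u_i$ is $t_i$ times a section of class
\[
-2\xi_i'z_i,\qquad \xi'_i=2b_i-2\tau+\sum_{j\sim i}(2m_{ij}+b_i-\tau).
\]
We take this section independent of the $z_j$ with $j\ne i$. Then
\begin{equation}\label{product}
F'=\Frac\Bigl(\bigotimes_i k_1(Y)(u_i;\tau)\Bigr),
\end{equation}
and $s_i'$ acts on the $i$-th factor only, with $s_i'(u_i)\in k_1(Y)u_i^{-1}$.

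Let $\iota$ be conjugation by $\Psi$. It acts on iterated Laurent series in the $t_i$, in particular on $F'$, and on their products with shifts of the parameters. Let $H$ be an operator all of whose terms move the parameters in the same way. Writing $\Psi=(\Psi\Gamma_i^{-1})\Gamma_i$ and using the finiteness of symmetric series, we find:
\begin{equation}\label{principle}
\parbox{0.8\textwidth}{if $\Gamma_iH\Gamma_i^{-1}$ is an $s_i$-invariant operator for every $i$, then $\iota(H)$ is a $W$-invariant operator.}
\end{equation}

For dominant $\lambda=\sum\lambda_i\alpha_i\in\Lambda$, let $T_\lambda$ be the shift
\[
z_i\mapsto z_i-\lambda_i\tau,\quad b_i\mapsto b_i+(1-2\lambda_i)\tau,\quad m_{ij}\mapsto m_{ij}+(\lambda_i+\lambda_j-1)\tau .
\]
Put $H_\lambda[\Theta]=H(I,T_\lambda,\Theta)$. Here $d_i=(\alpha_i,\lambda)$, and $\Theta\ne0$ is a regular section over $k_1$ of the ample class \eqref{Theta}. We say that $\lambda$ is \emph{large} if all $d_i$ are large. Given finitely many $f\in K$, for all large $\lambda$ there is a $\Theta$ with all $f\Theta$ regular.

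\begin{lemma}\label{into}
One has $\iota(F'^{W'})\subset F^W$.
\end{lemma}
\begin{proof}
Write $H_\lambda[\Theta]=\sum_ww(X)$ as in \eqref{H}. The coefficient of $X$ has class $\sum_i(\kappa_iz_i^2+2\epsilon_iz_i)$, where
\[
\kappa_i=\#\{j\sim i\}-2+2d_i,\qquad\epsilon_i=2b_i-d_i(b_i+\tau)+\sum_{j\sim i}(m_{ij}-\tau).
\]
We have $T_\lambda(\xi_i')=\xi_i'-\kappa_i\tau$ and $\kappa_i(b_i+\tau)+2\epsilon_i=\xi'_i$. The first identity says that $X$ normalizes $\Rscr'$, and the second that $s_i'(X)\in Ku_iX$. So Lemma \ref{generation} applies to $\Rscr'$, $W'$ and $X$.

For large $\lambda$ the quotients $H_\lambda[\Theta]H_\lambda[\Theta']^{-1}$ include generators of $K^{W'}$ over $k_1$, and the regular $\Theta$ span all rational sections over $K^{W'}$. Hence these quotients generate $F'^{W'}$. By Lemma \ref{hamiltonian}, \eqref{principle} and Lemma \ref{classes}, $\iota(H_\lambda[\Theta])$ is a $W$-invariant element of $\Rscr\psi_0X\psi_0^{-1}$. So $\iota$ sends the quotients into $F^W$.
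\end{proof}

\section{Showing that $\iota$ is an isomorphism}\label{seconto}
Put $\Escr=\iota(F'^{W'})$, $\Pscr=\Escr\cap\Rscr$ and $L=\Escr\cap K$. Let $S=S_I$, and let $\Theta_0\ne0$ be a regular section of class $(z,z)$ defined over $k$. A $W$-invariant operator supported in $\Lambda_+$ equals its constant term. Hence
\[
\iota(H_0[\Theta_0])=\Theta_0S .
\]
So conjugation by $\Theta_0S$ is an automorphism $\eta$ of $F$ which preserves $\Escr$ and $\Pscr$.

\begin{lemma}\label{lowest}
For dominant $\lambda$ and any $\Theta$ as above, $\Pscr$ contains an element supported in $-\lambda+\Lambda_+$ with lowest term $c_\lambda\Theta t^{-\lambda}$, where $c_\lambda\ne0$ is independent of $\Theta$.
\end{lemma}
\begin{proof}
Call a $W$-invariant monomial $M$ \emph{good} if it normalizes $\Rscr$ and $\iota^{-1}(M)$ is a $W'$-invariant element of $F'\psi_0^{-1}M\psi_0$. Good monomials form a group, which contains $\Theta_0S$. We claim that they realize all shifts of the parameters. As coordinates on the parameters we may use $\xi/2$ and the $\mu_{ij}$. The shift $S$ lowers $\xi/2$ by $\tau$ and fixes the $\mu_{ij}$.

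Take a leg $J=\{1,\dots,p\}$ and put $j=p+1$. Consider the two cases
\begin{enumerate}
\item[(a)] $T=S_J$, and $\Theta=\prod_{c\le j}\theta(\mu_{pj}+x_c)$;
\item[(b)] the edge $pj$ is not central, $T$ is $S_J$ followed by $m_{pj}\mapsto m_{pj}-\tau$, and $\Theta=\prod_{c\le j}\theta(\mu_{jp}-\tau-x_c)$.
\end{enumerate}
In the new coordinates, $T$ only raises $\mu_{pj}$ in (a) and only lowers $\mu_{jp}$ in (b). So it suffices to show that $T$ is good. From the definition of $\psi_0$ we get
\[
U:=H(J,T,\Theta)=\sum_{w\in W'_J}w(\psi_0^{-1}T\psi_0).
\]
The coefficient of $\psi_0^{-1}T\psi_0$ involves no $z_i$ with $i\notin J$, except for a factor $\theta(\ell_{pj}-\tau)\theta(s_j'\ell_{pj}-\tau)$ in case (b). Thus $U$ is $W'$-invariant.

We check the hypothesis of \eqref{principle}. For $i\in J$ it is Lemma \ref{hamiltonian}. For $i\notin J\cup\{j\}$, $U$ is $s_i$-invariant and commutes with $\Gamma_i$. For $i=j$ consider the terms of $G_j^{-1}UG_j$. If $w$ does not involve $s'_p$, then the coefficient is independent of $z_j$ and the shift fixes $v_j$ and $v'_j$; in (b) the extra factor cancels. Such a term is $s_j$-invariant and commutes with $\Phi_j$. If $w$ involves $s_p'$, then the term is as in Lemma \ref{fourier}(1). Its $P$ is a constant multiple of $\theta(\ell_{pj})\theta(s'_j\ell_{pj})$ in (a), and of the image under $s_p'$ of the extra factor in (b).

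So $\iota(U)$ is $W$-invariant and equals its constant term $T$. As $T$ fixes $\xi$, it normalizes $\hat\Rscr$. Then $U\in\Rscr'\psi_0^{-1}T\psi_0$ by Lemma \ref{classes}. The claim is proved.

Choose a good $M$ which moves the parameters as $T_\lambda$ does. Then $\iota(H_\lambda[\Theta])M^{-1}$ is a $W$-invariant element of $\Rscr f$, for a rational section $f$ which normalizes $\Rscr$. The class of $f$ is therefore linear in $z$ and $W$-invariant, so it is zero. Thus our element lies in $\Rscr$, and its preimage under $\iota$ lies in $F'^{W'}$. It has the required lowest term.
\end{proof}

\begin{lemma}\label{finite}
The extension $K/L$ is finite.
\end{lemma}
\begin{proof}
The points $-\lambda\tau$ with $\lambda$ dominant are dense in $Z_0=Y^n_{k_0}$. For $j=1,\dots,n$ we make two choices. By ampleness, let $Z_j$ be the normalization of a prime divisor of $Z_{j-1}$ on which $\Theta_{j-1}$ vanishes. Then choose a dominant $\lambda^{(j)}$ such that $\Theta_j=t^{-\lambda^{(j)}}(\Theta_{j-1})$ does not vanish on $Z_j$. The flag $(Z_j)$ defines a $\ZZ^n$-valued valuation on rational sections over $k_1$. It is $S$-invariant, because the flag is defined over $k_0$ and $k_1/k_0$ is regular. The values of the $\Theta_{j-1}/\Theta_j$ are linearly independent.

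Choose $X_j\in\Pscr$ with lowest exponent $-\lambda^{(j)}$, and consider the products
\[
X^{(e)}=\eta^{e_1}(X_1)\cdots\eta^{e_n}(X_n),\qquad 0\le e_j\le m .
\]
For an integer $r$ we have $\eta^r(ft^\beta)=(\Theta_0/t^\beta(\Theta_0))^rS^r(f)t^\beta$. So the lowest coefficient of $X^{(e)}$ is $\prod_j(\Theta_{j-1}/\Theta_j)^{e_j}S^{e_j}(c_j)$, with fixed $c_j$. These coefficients have distinct values, so the $X^{(e)}$ are linearly independent over $k_1$.

Fix $y\in k(Y^n)$. The $(m+1)^{n+1}$ operators $X^{(e)}y^l$, $0\le l\le m$, have support in a fixed finite set. The poles of their coefficients are bounded by one sum of $O(m)$ divisors, taken from finitely many numerical classes. So they lie in a space of dimension $O(m^n)$. For large $m$ we get a non-trivial relation $\sum_l E_ly^l=0$ with $E_l\in\Escr$. Take a shortest such relation, with one $E_l$ equal to $1$. As $\eta(y)=y$, all $E_l$ are fixed by $\eta$.

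If a Laurent series $\sum f_\beta t^\beta$ is fixed by $\eta$ and $f_\beta\ne0$, then $S(f_\beta)/f_\beta=t^\beta(\Theta_0)/\Theta_0$. The left side has order zero along every prime divisor defined over $k_0$. So translation by $\beta\tau$ preserves the ample divisor of $\Theta_0$, and $\beta=0$. Hence $E_l\in L$, and $y$ is algebraic over $L$. Since $k_1\subset L$ we are done.
\end{proof}

\begin{lemma}\label{onto}
One has $\Escr=F^W$.
\end{lemma}
\begin{proof}
Let $\Rscr_r\subset\Rscr^W$ consist of the elements supported in the ball of radius $r$, and let $N(r)$ be the number of lattice points in this ball. Galois descent gives $\dim_L\Rscr_r=[K^W:L]N(r)$, as a left vector space.

The elements of Lemma \ref{lowest} have $W$-stable support in $-\lambda+\Lambda_+$, so they lie in $\Rscr_{|\lambda|}$. By Lemma \ref{finite}, for large $\lambda$ their lowest terms span an $L$-space of dimension $[K:L]$. The number of large $\lambda$ in the ball is asymptotic to $N(r)/|W|$. Thus $\dim_L(\Pscr\cap\Rscr_r)/\dim_L\Rscr_r\to1$. For $0\ne y\in\Rscr_{r_0}$ and $r\gg0$, the subspaces $(\Pscr\cap\Rscr_r)y$ and $\Pscr\cap\Rscr_r$ of $\Rscr_{r+r_0}$ therefore have non-zero intersection. So $y\in\Escr$, and $\Rscr^W\subset\Escr$.
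\end{proof}

\section{Non-commutative function fields}\label{secfields}
We now specialize to the given point $\tau\in Y(k)$. The field $k_1$ is the function field of a torus bundle $\Tscr$ over the space of values of the parameters and $\tau$. If the centre is a vertex, substitute $b_i=-h\tau/2$ and $m_{ij}=0$. Otherwise substitute $b_i=0$ and $m_{ij}=(h+1)\tau/2$. This defines a smooth subvariety $\Tscr_1\subset\Tscr$ on which $\xi=0$. It is fixed pointwise by the diagram automorphisms.

Choose a place of $k_1$ onto $k(\Tscr_1)$ centred at $\Tscr_1$. Follow it by a place onto $k$ centred at a point above the given $\tau$. Let $V\subset k_1$ be the resulting valuation ring. A rational section is called \emph{integral} if it is regular at the generic point of the closed fibre of $Y^n_V$, and a series is integral if its coefficients are. In this way we get Gauss valuations on $K$, $\Rscr$, $\Rscr'$, $F$ and $F'$. If $\ell$ involves $z$ then $\theta(\ell)$ is a unit. But when $\tau$ has finite order, $\hat\Psi$ need not be integral.

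\begin{lemma}\label{integral}
Conjugation by $\hat\Psi$ preserves integrality in $\hat\Rscr$.
\end{lemma}
\begin{proof}
We first prove this for $\hat\Gamma_i$. It amounts to showing that conjugation by $\Phi_i$ sends integral monomials of $G_i^{-1}\Rscr'G_i$ to integral series. It preserves lowest terms up to units, so the inverse of a unit monomial may be used once the monomial has been treated.

Functions not involving $z_i$ are fixed, and so are the $u_j$ with $j\ne i$, $j\not\sim i$. For $j\sim i$ we have $G_i^{-1}u_jG_i=Pu_j$, with $P$ a unit as in Lemma \ref{fourier}(1). That lemma shows that $Pu_j$ has integral image for every such $P$. Taking quotients, the valuation ring of $K^{s_i'}$ has integral image.

Let $y=y(z_i)\in k(Y)$ have degree three, so that $1,y$ is a basis of the valuation ring of $K$ over that of $K^{s'_i}$. Let $\sum y_rt_i^r$ be the image of $y$. Its quadratic equation expresses $(t_i^r(y)-s_i'(y))y_r$ integrally in terms of $y_0,\dots,y_{r-1}$. The first factor is a unit, as a function of odd degree is not invariant under an involution. So all $y_r$ are integral.

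Finally take $Q,Q'$ as in Lemma \ref{fourier}(2), integral with independent reductions. Let $X$ correspond to $Q$, and put $f=Q'/Q$. Then $f-s_i'(f)$ is a unit, since $a_i-b_i$ involves $z$. Both $X+s'_i(X)$ and $fX+s_i'(fX)$ have integral image. Hence so do $X$, $s_i'(X)$ and $s'_i(X)X^{-1}$. By \eqref{class2} the last one generates $KG_i^{-1}u_iG_i$. This finishes the proof for $\hat\Gamma_i$.

For $U\in\hat\Rscr$ supported in $\Lambda_+$ with constant term $1$, write conjugation by $U$ as a sum of maps $U_{(\beta)}$, homogeneous of degree $\beta\in\Lambda_+$. For $\Sigma$ as in Lemma \ref{glue}, the $U$ for which all $U_{(\beta)}$ with $\beta\in\Sigma$ preserve integrality form a group. Suppose it contains $\hat\Psi$, and let $\beta\ne0$ be minimal outside $\Sigma$. Choose $i$ with $(\beta,\alpha_i)>0$ and put $U=\hat\Psi\hat\Gamma_i^{-1}$. By symmetry $U_{(\beta)}=s_iU_{(s_i\beta)}s_i$, and $s_i\beta$ lies in $\Sigma$ or outside $\Lambda_+$. So $U$, and hence $\hat\Psi$, lies in the group for $\Sigma\cup\{\beta\}$. We conclude by induction.
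\end{proof}

\begin{lemma}\label{ADE}
For an irreducible simply laced root system and any $\tau\neq0$ in $Y(k)$ there is an isomorphism $D^{[n]}\cong F(\Lambda)^W$, under which the diagram automorphisms permute the factors of $D^{[n]}$ as they permute the vertices.
\end{lemma}
\begin{proof}
By Lemma \ref{sklyanin} we may assume $n\ge2$. Let $x\in\Rscr'^{W'}$ have value zero. By Lemma \ref{integral}, $\iota(x)\in F$ is an integral series. Its reduction is non-zero, as one sees from a minimal term in the reduction of $x$. Multiplying by a denominator of value zero shows that $\iota(x)$ has value zero in $F$.

So the isomorphism $\iota:F'^{W'}\to F^W$ preserves valuations, and induces an isomorphism of residue division rings. Invariant operators lift from the reductions, by means of a function of trace one. The residue ring on the right is therefore $F(\Lambda)^W$, since $\xi=0$. The one on the left is $D^{[n]}$, by \eqref{product} and Lemmas \ref{tsen} and \ref{sklyanin}.

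The series $\hat\Psi$ is invariant under diagram automorphisms. Its recursion shows that it is regular at the generic point of $\Tscr_1\times Y^n$, where $\tau$ is still generic. So its first reduction is independent of the place, and the isomorphism is equivariant. It remains to choose the normalization of Lemma \ref{tsen} at one vertex of each orbit and transport it to the others. This is consistent, as the stabilizer of a vertex acts trivially on the reduction of the corresponding factor.
\end{proof}

\begin{lemma}\label{typeB}
The division algebras $F(\Lambda)^W$ of types $A_n$ and $B_n$ are isomorphic.
\end{lemma}
\begin{proof}
Assume $n\ge2$ and take $k_0=k$. In type $A_n$ use coordinates $x_0,\dots,x_n$ with sum zero, and in type $B_n$ use $y_1,\dots,y_n$. For $e=1,2$ respectively, let $K_e\subset R_e\subset F_e$ be the rational functions, the difference operators and their fractions, and let $W_e$ be the Weyl group. The rings $R_1,R_2$ act on $\Kscr$ and commute. The element
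\[
\kappa=\prod_{c=0}^n\prod_{j=1}^n\frac{\gamma(x_c+y_j)\gamma(x_c-y_j)}{\gamma(x_c)^2\gamma(y_j)\gamma(-y_j)}
\]
is $W_1\times W_2$-invariant, and $T(\kappa)/\kappa$ is a rational function for every shift $T$. Let $N=R_1R_2\kappa$ and $\tilde N=F_1\otimes_{R_1}F_2\otimes_{R_2}N$.

\emph{Step 1: $\kappa\ne0$ in $\tilde N$.} We need $r_1r_2\kappa\ne0$ for non-zero $r_e\in R_e$. Expand $r_1r_2\kappa/\kappa$. Consider a term whose shift raises $x_j+y_j$ by $e_j\tau$, for $j=1,\dots,n$. It equals $\prod_j\gamma(x_j+y_j+e_j\tau)/\gamma(x_j+y_j)$ times a factor which is a unit along every subvariety obtained by making all $x_j+y_j$ constant. The lexicographically least $(e_j)$ occurs only once. Divide by that term, restrict to $x_1+y_1+e_1\tau=0$, then to $x_2+y_2+e_2\tau=0$, and so on. All other terms vanish in the process.

\emph{Step 2: $N=K_2R_1\kappa=K_1R_2\kappa$.} We check this locally at a prime of $K_1\otimes K_2$, that is, along a subvariety $Z$ dominating both factors. Two different forms $x_c\pm y_j$ which are constant on $Z$ have different $c$ and different $j$, since otherwise a non-zero form in $x$ alone or in $y$ alone would be constant. Up to a unit, $T(\kappa)/\kappa$ depends only on how $T$ moves these at most $n$ forms. Any such motion is realized by a shift of $x$ alone, and also by a shift of $y$ alone.

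\emph{Step 3.} Put $E_1=\{r\in F_1:r\kappa\in F_2\kappa\}$, and define $E_2$ symmetrically. By Step 1 these are anti-isomorphic division rings, and $E_e\subset F_e^{W_e}$. We claim that $K_e^{W_e}\subset E_e$.

Let $\wp$ be a Weierstrass function of degree two on $Y$, and put $P(u)=\prod_j(\wp(u)-\wp(y_j))$. The shift which raises $x_c$ and lowers $x_0$ sends $P(x_0)\kappa$ to $P(x_c)\kappa$. So these $n+1$ vectors span a line over $F_1$. By the Vandermonde determinant, that line contains $\kappa$ and its products with the elementary symmetric functions of the $\wp(y_j)$. These functions generate $K_2^{W_2}$.

Next write
\[
Q(u)=\prod_c\frac{\theta(x_c+u)}{\theta(x_c)\theta(u)}=\sum_{l=0}^nq_l(x)f_l(u),
\]
where $(f_l)$ is a basis of $H^0(\Oscr_Y((n+1)[0]))$ with increasing pole orders. The $q_l$ generate $K_1^{W_1}$, and $q_n\in k^*$. The shift $T_j$ of $y_j$ sends $Q(-y_j)\kappa$ to $Q(y_j)\kappa$. Thus
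\[
\sum_l\bigl(f_l(y_j)-T_jf_l(-y_j)\bigr)q_l\kappa=0,\qquad j=1,\dots,n
\]
(compare \cite{ER}). These relations are independent over $F_2$, since their constant terms $(f_l(y_j))$ have rank $n$. So the $q_l\kappa$ span a line over $F_2$, and the claim follows.

Finally let $r\in R_1^{W_1}$. By Step 2, $r\kappa$ is a $W_1$-invariant element of $K_1R_2\kappa$. Averaging against a function of trace one puts it in $K_1^{W_1}R_2\kappa\subset F_2\kappa$. Hence $E_1=F_1^{W_1}$, and likewise $E_2=F_2^{W_2}$. We conclude by composing with the anti-automorphism $ft^\beta\mapsto t^{-\beta}f$.
\end{proof}

We can now prove the sufficiency in Theorem \ref{main2}. Taking tensor products, we may assume the root system irreducible. Lemmas \ref{ADE} and \ref{typeB} settle types $A$, $D$, $E$ and $B$. In particular $(D^{[m]})^{S_m}\cong D^{[m]}$ for all $m$.

In types $C_n$ ($n\ge3$), $F_4$ and $G_2$, the short roots form a system of type $D_n$, $D_4$ and $A_2$ respectively, with the same root lattice. The group $W$ is the semidirect product of the Weyl group of that system with the full symmetric group on $m=2,3,2$ end vertices of its diagram. By Lemma \ref{ADE},
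\[
F(\Lambda)^W\cong\Frac\bigl(D^{[n-m]}\otimes(D^{[m]})^{S_m}\bigr)\cong D^{[n]}.
\]

\section{Relation with reflection groups}\label{secconverse}
It remains to prove the necessity. In this section valuations are real and trivial on $k$. The $t$-adic valuation of $F(\ZZ)$ restricts to a valuation $\ord$ on $D$, with $\gr D=k(Y)[t^{\pm1};\tau]$. The idea of the following lemma is Artin's \cite{Ar}.

\begin{lemma}\label{unique}
Every valuation $\nu$ on $D$ is a non-negative multiple of $\ord$.
\end{lemma}
\begin{proof}
Let $C\subset D[g^{\pm1}]$ be the Veronese subring of $A$ in which the central element $g$ has degree one. Extend $\nu$ to homogeneous elements, choosing $\nu(g)\ge0$ so that its minimum on $C_1$ is zero.

If $\nu(g)=0$ then $\nu\ge0$ on $A[g^{-1}]_0$. By \cite[Theorem 7.3]{ATV2} this ring is simple if $\tau$ has infinite order, and otherwise it is Azumaya of degree $|\tau|>1$ over its two-dimensional centre. By Tsen's theorem no proper quotient of it is a domain. So $\nu$ is trivial.

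If $\nu(g)>0$, the homogeneous elements of positive value span a completely prime ideal of $C$, which contains $g$ but not $C_1$. It equals $gC$, since a larger one would give a fixed point of $\tau$ on $Y$. So every non-trivial valuation is a positive multiple of the $g$-adic one.
\end{proof}

Put $K=k(Y_\Lambda)$.

\begin{lemma}\label{wall}
Let $K(t)$ be a skew rational function field in which $t$ acts by a translation of $Y_\Lambda$. Let $\phi:k(Y)\to K(t)$ be a $k$-embedding on whose image the valuations at $t=0$ and $t=\infty$ are trivial. Then the two induced morphisms $\phi_0,\phi_\infty:Y_\Lambda\to Y$ differ by a constant.
\end{lemma}
\begin{proof}
The modules $\sum_{j=0}^mKt^j\phi(\Oscr(U))$, for $U\subset Y$ affine, define a coherent sheaf $\Mscr_m$ on $Y_K$. The quotient $\Mscr_{m+1}/t\Mscr_m$ is generated by $1$. Reduction at $t=0$ shows that its annihilator lies in the ideal of the point $\phi_0\in Y(K)$. For $f\in\Oscr(U)$ there is a polynomial relation $p(t)\phi(f)=q(t)$ with $p(0)=1$, which gives the opposite inclusion for $m\gg0$. So this quotient is the structure sheaf of $\phi_0$. In the same way $\Mscr_{m+1}/\Mscr_m$ is that of $t^{m+1}(\phi_\infty)$.

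Take determinants in $\Pic(Y_K)/\Pic(Y)=\Hom(Y_\Lambda,Y)$. Translations act trivially on this group, so $\Mscr_m$ and $t\Mscr_m$ have the same class. Hence so do $\phi_0$ and $\phi_\infty$.
\end{proof}

Suppose that $F(\Lambda)^G=\Frac(D_1\otimes\dots\otimes D_n)$ with $D_i\cong D$. Each $\zeta\in\Hom(\Lambda,\RR)$ defines a valuation $\nu_\zeta$ on $F(\Lambda)$, by $\nu_\zeta(\sum f_\beta t^\beta)=\min_{f_\beta\ne0}\zeta(\beta)$. By Lemma \ref{unique} it restricts to $\rho_i(\zeta)\ord$ on $D_i$. The map $\rho=(\rho_i)$ to $\RR^n_{\ge0}$ is continuous, positively homogeneous and $G$-invariant.

Call $\zeta$ \emph{general} if it is injective on $\Lambda$. In that case orbit sums show that the residue field of $F(\Lambda)^G$ is $K$. As $K$ is commutative, all $\rho_i(\zeta)$ are positive. The residue fields of the $D_i$ then give a morphism $Y_\Lambda\to Y^n$. We denote its linear part by $\omega(\zeta)=(\omega_i(\zeta))$.

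\begin{lemma}\label{skeleton}
For general $\zeta$ the map $\omega(\zeta)$ is an isomorphism. For every $\zeta$, the value group of $\nu_\zeta$ on $F(\Lambda)^G$ is generated by the $\rho_i(\zeta)$, and $\rho(\zeta)$ determines the orbit $G\zeta$.
\end{lemma}
\begin{proof}
We claim that $\bigotimes\gr D_i\to\gr_\zeta F(\Lambda)$ is injective for general $\zeta$. If $\tau$ has infinite order this holds because the source is a simple ring.

Let $\tau$ have finite order $N$. Let $\beta_j$ be the exponent of the lowest term of a uniformizer of $D_j$. Conjugation gives $\omega_i(\beta_j\tau)=\delta_{ij}\tau$, so the $\beta_j$ are linearly independent. It thus suffices to show that $\omega$ is dominant.

Let $Z_i$ be the centre of $D_i$, with valuation ring $O_i$ and uniformizer $\pi_i$. The centre $Z=\Frac(\bigotimes Z_i)$ of $F(\Lambda)^G$ contains $k(Y')(N\Lambda)^G$, where $Y'=Y_\Lambda/\Lambda\tau$. Replace $\zeta$ by a nearby rational point with trivial stabilizer. This does not change the lowest terms of the $\pi_i$, or of lifts of generators of the residue fields of the $D_i$. Let $V$ be the discrete valuation ring of $\nu_\zeta$ on $k(\pi_1,\dots,\pi_n)$. Its residue field $k'$ has transcendence degree $n-1$.

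The residue field of $Z$ contains $k'$ and $k(Y')$, and these are algebraically independent because the $\beta_j$ are independent. So $\nu_\zeta$ is divisorial on $Z$. Its residue field is finite over the function field of an abelian variety over $k'$, so it is not ruled over $k'$. On the other hand, a divisorial valuation dominating a regular local ring of dimension at least two has a residue field which is ruled over that of the ring \cite[Proposition 3]{Ab}. Apply this to $(\bigotimes O_i)\otimes_{k[\pi_1,\dots,\pi_n]}V$, which is essentially smooth over $V$. We find that $\nu_\zeta$ is centred at the generic point of the closed fibre. So $\omega$ is dominant, and the claim follows.

For general $\zeta$ the claim says that $\nu_\zeta$ is the tensor product of the valuations $\rho_i(\zeta)\ord$. Its residue field is then $k(Y^n)$, so $\omega$ is birational, hence an isomorphism. By continuity $\nu_\zeta$ is this tensor product for all $\zeta$. Finally $\nu_\zeta(\sum_{\beta\in G\lambda}t^\beta)=\min_{g\in G}\zeta(g\lambda)$. These numbers determine the convex hull of $G\zeta$, and hence $G\zeta$.
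\end{proof}

Write lifts of generators of the residue fields of the $D_i$ as fractions of operators. Their lowest terms change only across finitely many rational hyperplanes, so the same is true of $\omega$. At a point $\zeta$ with kernel $\ZZ\beta$, the residue ring of $F(\Lambda)$ is $K(t^\beta)$. Its valuations at $0$ and $\infty$ correspond to the two sides of the hyperplane. So by Lemma \ref{wall}, $\omega_i$ is the same on both sides provided $\rho_i(\zeta)>0$.

Let $W\subset G$ be generated by the reflections in $G$, and let $C$ be a closed chamber of $W$. If the hyperplane is not a mirror then $\zeta$ has trivial stabilizer. So $\rho$ is injective near $\zeta$, and all $\rho_i(\zeta)>0$ by invariance of domain. Thus $\omega$ is constant on the general points of $C$. Since $\omega(g\zeta)=\omega(\zeta)g^{-1}$, the stabilizer of $C$ in $G$ is trivial. Hence $G=W$, and $\rho$ is injective on $C$.

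Now let $\zeta$ be a point with kernel $\ZZ\alpha$ on a wall of $C$, and let $s$ be the reflection in that wall. The value group has rank $n-1$, so at most one $\rho_j(\zeta)$ vanishes. For all other indices we have $\omega_is=\omega_i$. As $s\ne1$, exactly one $\rho_j(\zeta)$ vanishes, and $\omega$ maps $\alpha\otimes Y=\operatorname{im}(1-s)$ onto the $j$-th factor of $Y^n$. In particular $j$ depends only on the wall, and $\rho_j$ vanishes on the whole wall.

The map $\rho:C\to\RR^n_{\ge0}$ is proper, being injective and homogeneous. It sends the boundary to the boundary and the interior to an open set. So it is surjective, and every $j$ belongs to some wall. The corresponding primitive vectors $\alpha_1,\dots,\alpha_n$ give an isomorphism $\prod_j(\alpha_j\otimes Y)\to Y_\Lambda$, so they form a basis of $\Lambda$. The primitive vectors negated by the reflections in $W$ therefore form a reduced root system with Weyl group $G$ and root lattice $\Lambda$. This completes the proof of Theorem \ref{main2}.

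\begin{thebibliography}{99}
\bibitem{Ab} S. Abhyankar, \emph{On the valuations centered in a local domain}, Amer. J. Math. 78 (1956), 321--348.
\bibitem{AD} J. Alev and F. Dumas, \emph{Op\'erateurs diff\'erentiels invariants et probl\`eme de Noether}, in: Studies in Lie theory, Progr. Math. 243, Birkh\"auser, 2006.
\bibitem{Ar} M. Artin, \emph{Some problems on three-dimensional graded domains}, in: London Math. Soc. Lecture Note Ser. 238, Cambridge Univ. Press, 1997.
\bibitem{ATV1} M. Artin, J. Tate and M. Van den Bergh, \emph{Some algebras associated to automorphisms of elliptic curves}, The Grothendieck Festschrift I, Birkh\"auser, 1990, 33--85.
\bibitem{ATV2} M. Artin, J. Tate and M. Van den Bergh, \emph{Modules over regular algebras of dimension 3}, Invent. Math. 106 (1991), 335--388.
\bibitem{BFN} A. Braverman, M. Finkelberg and H. Nakajima, \emph{Coulomb branches of $3d$ $\mathcal N=4$ quiver gauge theories and slices in the affine Grassmannian}, Adv. Theor. Math. Phys. 23 (2019).
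\bibitem{CG} G. Chinta and P. Gunnells, \emph{Constructing Weyl group multiple Dirichlet series}, J. Amer. Math. Soc. 23 (2010).
\bibitem{ER} B. Enriquez and V. Rubtsov, \emph{Commuting families in skew fields and quantization of Beauville's fibration}, Duke Math. J. 119 (2003).
\bibitem{EFOS} F. Eshmatov, V. Futorny, S. Ovsienko and J. Schwarz, \emph{Noncommutative Noether's problem for complex reflection groups}, arXiv:1505.05626.
\bibitem{Et} P. Etingof, \emph{Whittaker functions on quantum groups and $q$-deformed Toda operators}, arXiv:math/9901053.
\bibitem{FMP} M. Finkelberg, M. Matviichuk and A. Polishchuk, \emph{Elliptic zastava}, arXiv:2011.11220.
\bibitem{FM} R. Friedman and J. Morgan, \emph{Holomorphic principal bundles over elliptic curves II: the parabolic construction}, J. Differential Geom. 56 (2000).
\bibitem{FH} V. Futorny and J. Hartwig, \emph{Solution of a $q$-difference Noether problem and the quantum Gelfand-Kirillov conjecture for $\mathfrak{gl}_N$}, arXiv:1111.6044.
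\bibitem{Ha} J. Hartwig, \emph{The $q$-difference Noether problem for complex reflection groups and quantum OGZ algebras}, arXiv:1512.09234.
\bibitem{Ma} A. Mattuck, \emph{The field of multisymmetric functions}, Proc. Amer. Math. Soc. 19 (1968).
\bibitem{Pr} D. Presotto, \emph{Symmetric noncommutative birational transformations}, arXiv:1607.08383.
\bibitem{PV} D. Presotto and M. Van den Bergh, \emph{Noncommutative versions of some classical birational transformations}, J. Noncommut. Geom. 10 (2016), 221--244.
\bibitem{Ra1} E. Rains, \emph{The noncommutative geometry of elliptic difference equations}, arXiv:1607.08876.
\bibitem{Ra2} E. Rains, \emph{The birational geometry of noncommutative surfaces}, arXiv:1907.11301.
\bibitem{Ra3} E. Rains, \emph{Elliptic double affine Hecke algebras}, SIGMA 16 (2020), paper 111.
\bibitem{RSS} D. Rogalski, S. Sierra and J. T. Stafford, \emph{Ring-theoretic blowing down II: Birational transformations}, arXiv:2107.01991.
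\bibitem{SW} V. Spiridonov and S. O. Warnaar, \emph{Inversions of integral operators and elliptic beta integrals on root systems}, Adv. Math. 207 (2006).
\bibitem{StV} J. T. Stafford and M. Van den Bergh, \emph{Noncommutative curves and noncommutative surfaces}, Bull. Amer. Math. Soc. 38 (2001), 171--216.
\end{thebibliography}
\end{document}
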